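\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Two Stein domains and homotopy 4-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, Stein domains, Schoenflies problem}
\subjclass[2020]{57K40, 32Q28, 32T15}

\begin{abstract}
Lambert-Cole showed that every homotopy 4-ball in $\CC^2$ is diffeomorphic to a union of three pseudoconvex domains. We show that two suffice, up to ambient isotopy, and that this holds for every compact domain with nonempty boundary in every complex surface. The number two is optimal. For a homotopy 4-ball it can be lowered to one exactly when the ball is standard. We also show that, after an isotopy, every such domain is split into two pseudoconvex pieces by a Levi-flat hypersurface.
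\end{abstract}

\maketitle

\section{Introduction}

A compact contractible smooth 4-manifold with boundary $S^3$ is called a {\it homotopy 4-ball}, and it is {\it standard} if it is diffeomorphic to $B^4$. Nonstandard examples have recently been announced \cite{OAI}. According to the announcement they do not embed in $S^4$. They therefore leave open the smooth Schoenflies problem, which asks whether all homotopy 4-balls in $\CC^2$ are standard (see \cite[Remark 32]{Ver}).

Complex geometry offers a way to recognize the standard ball. Except in quoted results, a {\it domain} in a complex surface will mean a compact, connected, 4-dimensional submanifold with nonempty smooth boundary. It is a {\it Stein domain} if it is a regular sublevel set of a strictly plurisubharmonic function defined on a neighborhood of it. We call a compact set with corners {\it pseudoconvex} if its interior is Stein.

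\begin{theorem}[Gromov \cite{Gr}, Eliashberg \cite{El1}]\label{thm:GE}
A homotopy 4-ball that is a Stein domain is standard.
\end{theorem}

Using trisections, Lambert-Cole obtained the following approximation to this hypothesis.

\begin{theorem}[Lambert-Cole \cite{LC}]\label{thm:LC}
Every homotopy 4-ball in $\CC^2$ is diffeomorphic to a union of three pseudoconvex domains in $\CC^2$.
\end{theorem}

Our main result lowers three to two and replaces diffeomorphism by ambient isotopy. It needs no assumption on the topology of the domain or on the ambient surface.

\begin{theorem}\label{thm:main}
Let $W$ be a domain in a complex surface $X$. There are Stein domains $Z_1,Z_2\subset X$ with transverse boundaries such that $Z_1\cup Z_2$, with its corners rounded, is ambient isotopic to $W$. Moreover, $Z_2$ is a 1-handlebody.
\end{theorem}

The theorem is sharp. A Stein domain has $H_3=0$, so one piece does not suffice for a spherical shell in $\CC^2$. The boundary of $W$ must be nonempty: if a closed surface were covered by Stein open sets $U_1,U_2$, its fundamental class would inject into $H_3(U_1\cap U_2)=0$. For homotopy 4-balls we obtain the exact number of pieces.

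\begin{corollary}\label{cor:balls}
Let $B$ be a homotopy 4-ball in a complex surface. The least number of Stein domains whose union is isotopic to $B$, after rounding corners, is one if $B$ is standard and two otherwise.
\end{corollary}

Every homotopy 4-ball lies in some complex surface, so the examples announced in \cite{OAI} would attain the value two. None of our proofs uses that announcement. For homotopy 4-balls in $\CC^2$, replacing two by one is equivalent to the Schoenflies conjecture, which we neither prove nor disprove.

\subsection{Stein decompositions}

The two pieces in Theorem \ref{thm:main} overlap, while the three sectors constructed in \cite{LC} meet only along their boundaries. We can arrange this too, if one piece is allowed to be disconnected.

\begin{theorem}\label{thm:flat}
Let $W$ be a domain in a complex surface $X$. There are compact pseudoconvex sets $Z_1,Z_2\subset X$ with disjoint interiors such that
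\begin{enumerate}
\item $Z_1\cap Z_2$ is a smooth Levi-flat hypersurface with boundary,
\item $Z_1\cup Z_2$, with its corners rounded, is ambient isotopic to $W$, and
\item $Z_1$ is connected and $Z_2$ is a finite disjoint union of 1-handlebodies.
\end{enumerate}
\end{theorem}

In both theorems $Z_1$ generally has 2-handles, unlike the sectors of a trisection.

The closest earlier result is Theorem \ref{thm:LC}. An extension of it to homotopy 4-balls in compact Stein surfaces was anticipated in \cite{LC}, and this is contained in Theorem \ref{thm:main}. Stein trisections were introduced by Lambert-Cole and Meier \cite{LM}, and examples were obtained from branched covers in \cite{LC,Zu}. Akbulut and Matveyev \cite{AM} split every closed oriented 4-manifold into two Stein pieces, but their pieces induce opposite orientations and do not share a complex structure. Gompf characterized the domains that are smoothly isotopic to a single Stein domain \cite{Go2}, and the open sets that are topologically isotopic to a Stein open set \cite{Go1}. Both conditions require a handle decomposition without 3-handles, and 3-handles are the main difficulty here.

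\subsection{Construction}

Suppose first that $X=\CC^2$, and let $\Gamma\subset\CC$ be a fine square grid. We isotope $W$ to a thin neighborhood of a 3-dimensional subcomplex $K$ of the product cell structure on $\CC\times\CC$. The cells of $K$ in $\Gamma\times\Gamma$ are totally real, and their union has a Stein neighborhood. Every other cell is the product of a square with a vertex or an edge. When the squares are trimmed slightly, these cells assemble into {\it disjoint} products of graphs with disks. Such products also have Stein neighborhoods, and this gives the two pieces.

Only finitely many local pictures occur, so the construction tolerates a small change of the complex structure, of a size independent of $K$. In a general surface it is therefore enough to find a nearly holomorphic map to $\CC^2$. We obtain one from the holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}, with branching along a curve dual to the canonical class.

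Two ideas are borrowed from Donaldson's construction of symplectic hypersurfaces \cite{Don}: rescaling until the complex structure is almost constant, and separating a neighborhood of a curve from a convex complement. Pulling back pseudoconvex pieces by a branched map follows \cite{LM,LC}.

\section{Cubical spines}\label{sec:spines}

In this section we replace a domain by a neighborhood of a 3-dimensional cell complex. Write $J$ and $J_0$ for the complex structures of $X$ and $\CC^2$.

\subsection{Branched immersions}

\begin{definition}
Let $\Omega\subset X$ be open. A smooth map $F:\Omega\to\CC^2$ is an {\it $\epsilon$-holomorphic branched immersion} if there is a smooth complex curve $R$, closed in $\Omega$ and possibly empty, such that
\begin{enumerate}
\item near each point of $R$ there are holomorphic coordinates $(\zeta,u)$ with $R=\{u=0\}$ and $F=(\zeta,u^2)$, and
\item off $R$, the map $F$ is a local diffeomorphism and $\|F_*J-J_0\|<\epsilon$.
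\end{enumerate}
\end{definition}

When $X=\CC^2$ one can take $F$ to be the identity, ignore $R$, and skip Section \ref{sec:maps}.

Throughout Sections \ref{sec:spines} and \ref{sec:pieces} we fix such a map, a domain $W\subset\Omega$ with $\del W$ transverse to $R$, and a compact neighborhood $L\subset\Omega$ of $W$. All constructions take place in $\Int L$. For a large number $n$, write
\[ nF=(z,w),\qquad z=x_1+ix_2,\qquad w=x_3+ix_4 .\]
These are local coordinates off $R$. Near $R$ we use coordinates $(z,u)$ with $w=u^2$. Rescaling divides the $j$th derivatives of $F_*J$ by $n^j$, and $F_*J=J_0$ near $R$. Hence, for large $n$,
\begin{equation}\label{eq:J}
\|J-J_0\|_{C^4}\le 2\epsilon\qquad\text{on $L\setminus R$, in the coordinates $x_i$.}
\end{equation}

\subsection{Cells}

Divide $\RR$ into the vertices $\frac12+\ZZ$ and the open edges between them, and give $\CC^2=\RR^4$ the product cell structure. A {\it cell} in $\Omega$ is a component of the preimage of a cell under $nF$. For large $n$, the cells meeting $L$ are as small as we like and lie in the coordinate charts above. Each is the product of a $z$-factor and a $w$-factor, and each factor is a vertex, an edge or a square. Along $R$ the square centered at $w=0$ is replaced by its branched double cover, which we still call a square. Let $p_\sigma$ be the center of the cell $\sigma$. A {\it complex} is a finite set of cells near $W$ that is closed under taking faces; we identify it with the union of its cells.

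Set
\[ a_i=\cos^2(\pi x_i).\]
The hypersurfaces $x_i\in\frac12\ZZ$ cut $L$ into {\it small cubes}, whose corners are the centers $p_\sigma$. The functions $a_1,\dots,a_4$ identify each small cube with $[0,1]^4$. Raising one $a_i$ from $0$ to $1$ leads from the center of a cell to the center of a cell that has it as a face.

Fix a smooth nondecreasing function $\beta:[0,1]\to[0,1]$ that equals $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. Given a real function $\nu$ on the cells, its {\it interpolation} is the function that takes the value $\nu(\sigma)$ at $p_\sigma$ and, on each small cube, is affine in each of $\beta(a_1),\dots,\beta(a_4)$. It is smooth, constant near each center, and independent of $w$ near $R$.

For a complex $K$, let $\Phi_K$ be the interpolation of the function that is $0$ on the cells of $K$ and $1$ on all others. Since $K$ is closed under taking faces,
\begin{equation}\label{eq:mono}
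\text{$\Phi_K$ is nondecreasing in each $a_i$ on every small cube.}
\end{equation}

\subsection{Adapted neighborhoods}

Fix a smooth 1-periodic function $b$ that has simple zeros, has the same sign as $(\cos^2\pi x)'$, and equals $-x$ near $0$. Let
\[ \xi=\sum_i b(x_i)\,\frac{\del}{\del x_i}=\xi_z+\xi_w ,\]
where $\xi_z$ and $\xi_w$ are the components in the $z$- and $w$-directions. Near $R$, the field $\xi_w$ is $-\frac12$ times the radial field in $u$, so $\xi$ is smooth. Its zeros are the centers, they are hyperbolic, and the stable manifold of $p_\sigma$ is $\sigma$. We have $\xi a_i\ge0$, and so $\xi\Phi_K\ge0$ by \eqref{eq:mono}.

Let $\kappa$ be a function with values in $[0,1]$, supported in the tube $|w|<\frac14$ around $R$. On that tube we take it to be a fixed smooth nonincreasing function of $|w|=|u|^2$, with negative derivative at $0$. Then $\xi\kappa\geq 0$, and
\[ m=\tfrac1{20}(a_1+a_2+a_3+a_4+\kappa) \]
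is a Morse function with values in $[0,\frac14]$. It has index $\dim\sigma$ at $p_\sigma$, and $\xi m>0$ away from the centers.

\begin{definition}
A compact set $N\subset\Int L$ is {\it adapted} to a complex $K$ if
\begin{enumerate}
\item near each point $q\in\del N$, it is obtained by finite unions and intersections from sets $\{f\le0\}$, where $f$ is smooth, $f(q)=0$ and $\xi f(q)>0$, and
\item the centers in $N$ are exactly the $p_\sigma$ with $\sigma\in K$.
\end{enumerate}
\end{definition}

By (1), in a flow box for $\xi$ the set $N$ is the region below a Lipschitz graph. {\it Rounding the corners} of $N$ means sliding $\del N$ along the orbits to a smooth hypersurface transverse to $\xi$. A smooth example of an adapted set is
\[ N_K=\{\Phi_K+m\le\tfrac12\}.\]

\begin{lemma}\label{lem:adapted}
If $N$ is adapted to $K$, then every rounding of $N$ is ambient isotopic to $N_K$. Moreover, $N$ is connected if and only if $K$ is.
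\end{lemma}

\begin{proof}
The backward flow preserves $N$, and each orbit crosses $\del N$ at most once. Since $\xi m>0$ away from the centers, a half-orbit that stays in $N$ converges to some $p_\sigma$ with $\sigma\in K$. The orbits converging to $p_\sigma$ in forward time fill $\sigma$. It follows that $K\subset\Int N$, and that $\del N$ meets exactly those orbits that emanate from a center in $K$ and do not lie in $K$.

This description does not depend on $N$. So $\del N$, the boundary of a rounding, and $\del N_K$ all cross the same orbits, once each. Sliding along the orbits gives the isotopy. Finally, $N_K$ has one $j$-handle for each $j$-cell of $K$, and its 1-handles follow the edges of $K$.
\end{proof}

\subsection{A spine for the domain}

\begin{proposition}\label{prop:spine}
For large $n$ there is a connected complex $K$ of dimension at most $3$ such that $N_K$ is ambient isotopic to $W$.
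\end{proposition}

\begin{proof}
We first approximate $W$ by a 4-dimensional complex and then collapse its 4-cells.

Write $W=\{\rho\le0\}$ with $0$ a regular value of $\rho$. Cover $\del W$ by finitely many open sets $O_j$, each carrying a coordinate field $\eta_j=\pm\del/\del x_i$ with $\eta_j\rho>0$. If $O_j$ meets $R$ we take $i\in\{1,2\}$. This is possible because $\del W$ is transverse to $R$, and these two fields are smooth across $R$. Choose sets $O'_j\Subset O_j$ that cover a collar $\{|\rho|\le\rho_0\}$. Up to scaling the fields $\eta_j$, these choices are independent of $n$.

Let $K_0$ consist of the cells all of whose vertices lie in $W$, and put $\Phi=\Phi_{K_0}$. For large $n$ we have $\Phi=0$ on $\{\rho\le-\rho_0\}$ and $\Phi=1$ on $\{\rho\ge\rho_0\}$. We claim that $\eta_j\Phi\ge0$ on $O'_j$. Consecutive cells in the direction $\eta_j$ have the form
\[ \tau\times\{v\},\qquad \tau\times(v,v'),\qquad \tau\times\{v'\}.\]
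If the first is not in $K_0$, neither is the second. If the second is not in $K_0$, neither is the third, because $\rho$ increases along the edges in the direction $\eta_j$. The claim follows by interpolation.

Let $t\in(0,1)$ be a regular value of $\Phi$, and set $\rho_s=(1-s)\rho+s(\Phi-t)$ for $0\le s\le1$. The zero sets of these functions lie in the collar. They are regular, for $s<1$ because $\eta_j\rho_s>0$ on $O'_j$, and for $s=1$ by the choice of $t$. So $W$ is ambient isotopic to $\{\Phi\le t\}$. By \eqref{eq:mono}, each term $b(x_i)\,\del\Phi/\del x_i$ of $\xi\Phi$ is nonnegative, and it is positive whenever $\del\Phi/\del x_i\neq0$. Thus $\{\Phi\le t\}$ is adapted to $K_0$, and $W$ is ambient isotopic to $N_{K_0}$.

Now suppose that a complex $K$ has a 4-cell. Choose a 4-cell $\sigma\in K$ for which $x_1(p_\sigma)$ is maximal, and let $\tau$ be the 3-dimensional face of $\sigma$ on which $x_1$ is largest. The other 4-cell adjacent to $\tau$ is not in $K$, so $K'=K\setminus\{\sigma,\tau\}$ is a complex. The function
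\[ f=\Phi_K+\Phi_{K'}+m \]
is Morse, and $\xi f>0$ away from the centers. The sets $\{f\le\frac12\}$ and $\{f\le\frac32\}$ are adapted to $K'$ and $K$, respectively. The only critical points between them are $p_\tau$ and $p_\sigma$, of indices $3$ and $4$. Exactly one of the two orbits leaving $p_\tau$ ends at $p_\sigma$, so the corresponding handles cancel \cite[Theorem 5.4]{Mi}. The region between the two sets is therefore a product, and $N_{K'}$ is ambient isotopic to $N_K$.

Starting from $K_0$ and repeating this step removes all 4-cells. The resulting complex is connected by Lemma \ref{lem:adapted}.
\end{proof}

\section{Stein pieces}\label{sec:pieces}

Let $K$ be the complex from Proposition \ref{prop:spine}, and write $\Phi=\Phi_K$. A constant is {\it universal} if it does not depend on $X$, $W$, $F$, $n$ or $K$. On each small cube, $\Phi$ is one of finitely many functions of $a_1,\dots,a_4$. This is the source of all universal bounds below. We will choose universal constants $A$, $M$, $\delta$, $\epsilon_0$, in this order.

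\subsection{Three plurisubharmonic functions}

Put $g(z)=a_1+a_2$ and $h(z)=a_1a_2$, and likewise $g(w)=a_3+a_4$ and $h(w)=a_3a_4$. Thus $h$ vanishes exactly on the planar grid. Define
\[ H=Ah+\frac{g}{100},\qquad k=(4Ah)^{-M}.\]
The function $k$ is defined on the open squares. It is strictly convex, since $-\log h$ is. At a vertex, the midpoint of an edge, and the center of a square, $H$ equals $0$, $\frac1{100}$, and more than $A$, respectively.

On $\{h(w)>0\}$, let $\Phi_1$ be the function obtained from $\Phi$ by moving $w$ to the center of its square. It is smooth, it depends locally on $z$ alone, and $\Phi_1\ge\Phi$ by \eqref{eq:mono}. Define $\Phi_2$ on $\{h(z)>0\}$ in the same way, exchanging $z$ and $w$. Set
\begin{align*}
\psi_0&=H(z)+H(w)+\Phi, & U&=\{\psi_0\le\tfrac12\},\\
\psi_1&=H(z)+\Phi_1+k(w)-\delta\kappa, & V_1&=\{\psi_1\le\tfrac1{10}\},\\
\psi_2&=H(w)+\Phi_2+k(z), & V_2&=\{\psi_2\le\tfrac1{10}\},
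\end{align*}
and $V=V_1\cup V_2$. We always take $\delta>0$ so small that $k(w)-\delta\kappa>0$. The sets $\{\psi_j\le0.9\}$ are then compact and lie in small cubes that have a corner in $K$. For $A\ge16$, only $\{\psi_1\le 0.9\}$ can meet $R$.

\begin{lemma}\label{lem:psh0}
There is a universal $A\geq 16$ such that, for every $M\ge1$ and all sufficiently small $\delta$, each $\psi_j$ is strictly plurisubharmonic on $\{\psi_j\le0.9\}$ for the complex structure that makes $F$ holomorphic.
\end{lemma}

\begin{proof}
Since $(\cos^2\pi x)''=2\pi^2(1-2\cos^2\pi x)$, the planar Laplacians are
\[ \Delta h=2\pi^2(g-4h),\qquad \Delta g=4\pi^2(1-g).\]
If $h\le\frac1{16}$, then $4h\le\sqrt h\le g/2$. Hence
\begin{equation}\label{eq:lap}
\Delta H\ge\frac{\pi^2}{25}+\pi^2(A-1)\,g\qquad\text{on }\{h\le\tfrac1{16}\}.
\end{equation}
The function $\Phi$ is locally independent of $z$ where $g(z)<\frac13$, and of $w$ where $g(w)<\frac13$. Its second derivatives are universally bounded. So its Levi form on a vector $(v_1,v_2)$ is at least
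\[ -C_0\big(g(z)|v_1|^2+g(w)|v_2|^2\big) \]
for a universal $C_0$. The same bound holds for $\Phi_1$ and $\Phi_2$, with only the first or the second term, respectively.

Choose $A\ge16$ with $\pi^2(A-1)\ge4C_0$. On $\{\psi_0\le0.9\}$ we have $h(z),h(w)\le\frac1{16}$, so \eqref{eq:lap} shows that $\psi_0$ is strictly plurisubharmonic there. In the same way, $H(z)+\Phi_1$ is strictly subharmonic in $z$ on $\{\psi_1\le0.9\}$. The function $k(w)$ is strictly subharmonic in $w$. In the coordinate $u$ near $R$ it remains so except at $u=0$, where $-\kappa$ is strictly subharmonic. Thus $k(w)-\delta\kappa$ is strictly subharmonic for small $\delta$. This proves the claim for $\psi_1$, and the case of $\psi_2$ is the same without $\kappa$.
\end{proof}

\subsection{The union}

We state the next lemma for $V_1$. It holds for $V_2$ with $z$ and $w$ exchanged.

\begin{lemma}\label{lem:position}
There are universal $M$, $\delta$ and $c>0$ such that:
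\begin{enumerate}
\item on $V_1$ we have $Ah(z)\le0.1$ and $Ah(w)>0.25$, so $V_1\cap V_2=\emptyset$;
\item the points of $V_1$ with $Ah(w)\le0.35$ lie in $\Int U$;
\item where $Ah(w)\ge0.3$, we have $k(w)\le0.05$;
\item at the points of $\del V_1$ with $Ah(w)\ge0.3$, we have $\xi_z\psi_1\ge2c$ and $\xi\psi_1\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $V_1$ we have $H(z)+\Phi_1\le0.1$ and $k(w)-\delta\kappa\le0.1$. On the support of $\kappa$ we have $h(w)\ge\frac14$, and elsewhere $k(w)<1$ forces $Ah(w)>0.25$. This proves (1). For (2), the inequality $\Phi\le\Phi_1$ gives
\[ \psi_0\le\big(H(z)+\Phi_1\big)+Ah(w)+\tfrac2{100}\le0.47 .\]

We have $\xi_z(H(z)+\Phi_1)\ge\xi_zg(z)/100$, which is positive unless $z$ is the center of a planar cell. At such a center, $H(z)+\Phi_1$ is $0$, $0.01$, or at least $1$. By compactness and the finiteness of the local models, there is a universal $c>0$, independent of $M$, such that
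\[ \xi_z\big(H(z)+\Phi_1\big)\ge2c\qquad\text{wherever}\quad 0.05\le H(z)+\Phi_1\le0.1 .\]
On $\{Ah(w)\ge0.3\}$ we have $k(w)\le(1.2)^{-M}$, so $k$ and its gradient tend uniformly to $0$ as $M\to\infty$. Choose $M$ large, and then $\delta$ small enough for Lemma \ref{lem:psh0}, so that $k(w)\le0.05$ and $|\xi(k(w)-\delta\kappa)|\le c$ on this set. This gives (3). At the points in (4) we now have $0.05\le H(z)+\Phi_1\le0.1$, and (4) follows.
\end{proof}

Let $T\subset K$ be the subcomplex of cells with no square factor. It contains the 1-skeleton of $K$, so it is connected.

\begin{proposition}\label{prop:union}
The sets $U$ and $V$ have smooth boundaries that meet transversely, and:
\begin{enumerate}
\item $U$ is adapted to $T$, and in particular is connected;
\item each component of $V$ is a 1-handlebody that meets $\Int U$;
\item $U\cup V$ is adapted to $K$.
\end{enumerate}
\end{proposition}

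\begin{proof}
Away from the centers we have $\xi\psi_0>0$. At a center $p_\sigma$ we have $\psi_0\le0.02$ if $\sigma\in T$, and $\psi_0\ge1$ otherwise. This proves (1).

We have $\xi_z\psi_1>0$ unless $z$ is the center of a planar cell, and $\xi_w\psi_1<0$ unless $w$ is the center of a square. So the critical points of $\psi_1$ are the centers $p_\sigma$ of the cells whose $w$-factor is a square. Such a point has $\psi_1\le0.06$ if $\sigma\in K$, because its $z$-factor is then a vertex or an edge. It has $\psi_1\ge1$ if $\sigma\notin K$. In particular $\del V_1$ is smooth.

The function $H$ has a nondegenerate minimum at each vertex and a nondegenerate saddle at the midpoint of each edge. The function $k(w)-\delta\kappa$ has a nondegenerate minimum at the center of each square. Hence $\psi_1$ is a Morse function on $V_1$ with indices $0$ and $1$. Starting at one of its critical points in $V_1$, we can move $w$ until $Ah(w)=0.3$ while keeping $\psi_1\le0.06$. By Lemma \ref{lem:position}(2), we then arrive in $\Int U$. The same holds for $V_2$, which proves (2).

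Since $\dim K\le3$, no cell of $K$ has two square factors. So the centers in $U\cup V_1\cup V_2$ are exactly those of the cells of $K$. A point of $\del V_1$ that is not in $\Int U$ has $Ah(w)>0.35$, and so $\xi\psi_1>0$ there by Lemma \ref{lem:position}. The same holds for $V_2$. This proves (3).

Finally, at a point of $\del U\cap\del V_1$ we have $0.35<Ah(w)\le0.5$, so $w$ is not the center of a planar cell. There $\xi\psi_0$ and $\xi\psi_1$ are both positive, while $\xi_w\psi_0>0>\xi_w\psi_1$. Thus $d\psi_0$ and $d\psi_1$ are independent, and similarly for $V_2$.
\end{proof}

\subsection{Changing the complex structure}

\begin{proposition}\label{prop:stein}
There is a universal $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and large $n$, each $\psi_j$ is strictly $J$-plurisubharmonic on $\{\psi_j\le0.9\}$. In particular, $U$ and the components of $V$ are Stein domains in $X$. The Levi form of $\psi_0$ has universal upper and positive lower bounds.
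\end{proposition}

\begin{proof}
For large $n$, the map $F$ is holomorphic near the support of $\kappa$, so Lemma \ref{lem:psh0} applies there directly. Elsewhere, the restriction of $\psi_j$ to a small cube is one of finitely many functions, and each is strictly $J_0$-plurisubharmonic on the compact set where it is at most $0.9$. The Levi form
\[ v\longmapsto -d(d\psi_j\circ J)(v,Jv) \]
depends continuously on the 1-jet of $J$. The claim now follows from \eqref{eq:J}.
\end{proof}

\section{Nearly holomorphic maps}\label{sec:maps}

\subsection{Existence}

We use the following case of the relative holonomic approximation theorem.

\begin{theorem}[Eliashberg--Mishachev {\cite[Section 3.1]{EM}}]\label{thm:HA}
Let $P$ be a compact polyhedron of positive codimension in a manifold $Y$, and let $P_0\subset P$ be a subpolyhedron. Let $f:Y\to\RR^q$ be a smooth map and $\Theta$ an $\RR^q$-valued 1-form with $\Theta=df$ near $P_0$. Then there are an arbitrarily $C^0$-small diffeotopy $\phi_t$ of $Y$, fixed near $P_0$, and a smooth map $F$ defined near $\phi_1(P)$, such that $F=f$ near $P_0$ and $dF$ is arbitrarily $C^0$-close to $\Theta$.
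\end{theorem}

\begin{proposition}\label{prop:map}
Let $W$ be a domain in a complex surface $X$ and let $\epsilon>0$. After an ambient isotopy of $W$, there is an $\epsilon$-holomorphic branched immersion defined near $W$ whose curve $R$ is transverse to $\del W$.
\end{proposition}

\begin{proof}
Let $\omega$ be a generic smooth section of the canonical bundle over $W$. Its zero set $S$ is a properly embedded surface, oriented by the section. By pushing fingers of $\del W$ inward until they puncture the closed components, we may assume that every component of $S$ has boundary.

{\it Step 1: making $S$ complex.} Write $S$ as a union of disks and bands. By an isotopy, make the disks complex, with the complex orientation. The directions normal to the core of a band form a 2-sphere, which is simply connected. So we can twist each band, fixing its ends, until it is tangent to positively oriented complex lines along its core. Give $S$ a complex structure that agrees with $J$ near the disks and along the cores.

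Let $E$ be the union of the disks and cores. By Mergelyan's theorem for maps to complex manifolds \cite[Theorem 3.2]{Fo}, the inclusion is a $C^1$ limit on $E$ of maps to $X$ that are holomorphic near $E$. Hence the inclusion of a thin neighborhood of $E$ in $S$ is isotopic to a holomorphic embedding. Shrink $S$ into this neighborhood, and extend all these isotopies to $X$, carrying $W$ along. The isotopy also transports $\omega$ to a section of the canonical bundle over the new domain. We may therefore assume that $S=R_0\cap W$, where $R_0$ is a locally closed complex curve without compact components, and that $\omega$ vanishes transversely and positively along $S$.

{\it Step 2: the map near $S$.} A Stein submanifold has a neighborhood biholomorphic to a neighborhood of the zero section of its normal bundle \cite{Siu,DG}. Line bundles on $R_0$ are holomorphically trivial, so we can identify a neighborhood of $R_0$ with a neighborhood of $R_0\times\{0\}$ in $R_0\times\CC$. Let $u$ be the second coordinate. By \cite{GN}, there is a holomorphic immersion $\zeta:R_0\to\CC$.

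The normal derivative of $\omega$ along $S$ preserves orientation, so it is homotopic through isomorphisms to a complex linear one. After changing $\omega$ near $S$, without changing its zero set, we thus have
\[ \omega=2\gamma u\,d\zeta\wedge du \]
near $S$, for some $\gamma:R_0\to\CC^*$. By the Oka principle, every such map is homotopic to a holomorphic one, so we may take $\gamma$ holomorphic. Put $f=(f_1,f_2)=(\zeta,\gamma u^2)$. Then $df_1\wedge df_2=\omega$ near $S$. In the local coordinates $(\zeta,\sqrt\gamma\,u)$, the map $f$ has the required form along $S$.

{\it Step 3: a formal extension.} The form $df_1$ extends from a smaller neighborhood of $S$ to a nowhere zero $(1,0)$-form $\alpha_1$ on $W$. Indeed, the only obstruction lies in $H^4(W,S;\pi_3(S^3))$, which vanishes because $H^3(S)=H^4(W)=0$. Wedge product with $\alpha_1$ maps the $(1,0)$-forms onto the canonical bundle. A partition of unity therefore gives a $(1,0)$-form $\alpha_2$ with $\alpha_1\wedge\alpha_2=\omega$ on $W$ and $\alpha_2=df_2$ near $S$. The form $\Theta=(\alpha_1,\alpha_2)$ is complex linear, is an isomorphism at each point off $S$, and equals $df$ near $S$. Extend $f$ from a smaller neighborhood of $S$ to any smooth map $W\to\CC^2$.

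{\it Step 4: holonomic approximation.} Since $W$ is connected with nonempty boundary, it has a spine $P\subset\Int W$ of dimension at most $3$, and $W$ can be isotoped into any neighborhood of $P$. Choose closed tubular neighborhoods $N'\subset\Int N$ of $S$ such that $\Theta=df$ and $f$ is holomorphic near $N$. After subdividing $P$, choose a subpolyhedron $P_0\supset P\cap N$ near which the same holds.

Apply Theorem \ref{thm:HA} in $\Int W$, with $\phi_1$ so small that $\phi_1(P)\cap N'\subset P_0$. On a sufficiently small neighborhood $\Omega$ of $\phi_1(P)$, we have $F=f$ on $\Omega\cap N'$. Outside $N'$, the complex linear maps $\Theta$ have uniformly bounded inverses. So if $dF$ is close enough to $\Theta$, then $F$ is a local diffeomorphism there and $\|F_*J-J_0\|<\epsilon$. Thus $F$ is an $\epsilon$-holomorphic branched immersion with $R=S\cap\Omega$. Finally, isotope $W$ into $\Omega$ and make its boundary transverse to $R$.
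\end{proof}

\subsection{Holomorphic correction}

For Theorem \ref{thm:flat} we need exactly holomorphic functions near $U$, with error bounds that do not deteriorate as $K$ grows. We return to the notation of Section \ref{sec:pieces}. The device of comparing minimal solutions for two weights is taken from \cite{BC}.

\begin{lemma}\label{lem:correct}
There is a universal $C$ such that, for $\epsilon\le\epsilon_0$ and large $n$, there are holomorphic functions $\tilde z,\tilde w$ on $Y=\{\psi_0<0.9\}$ with
\[ \|\tilde z-z\|_{C^1}+\|\tilde w-w\|_{C^1}\le C\epsilon\qquad\text{on }\{\psi_0\le0.8\}.\]
\end{lemma}

\begin{proof}
We treat $w$, working on one component of $Y$ at a time. The manifold $Y$ is Stein. By \eqref{eq:J} and Proposition \ref{prop:stein}, the K\"ahler form $\varpi=i\del\dbar\psi_0$ is universally comparable to the flat metric of the coordinates $x_i$, and its Ricci form is universally bounded. The form $\alpha=\dbar w$ has $C^1$ norm $O(\epsilon)$. All implied constants in this proof are universal.

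We use the H\"ormander--Demailly estimate \cite[Chapter VIII, \S6]{Dem}. It says that if $i\del\dbar\varphi+\operatorname{Ric}(\varpi)\ge\Lambda\varpi$ with $\Lambda>0$, and $\alpha'$ is a $\dbar$-closed $(0,1)$-form in $L^2(e^{-\varphi})$, then the solution of $\dbar v=\alpha'$ with least norm in $L^2(e^{-\varphi})$ satisfies
\[ \int_Y|v|^2e^{-\varphi}\le\frac1\Lambda\int_Y|\alpha'|^2e^{-\varphi}.\]

Fix a small cube $q$ meeting $Y$. Consider chains of small cubes meeting $Y$ in which consecutive cubes intersect. Let $d(\sigma)$ be the least number of steps in such a chain from $q$ to a cube with corner $p_\sigma$. At most $C_1^{j}$ cubes are within $j$ steps of $q$, for a universal $C_1>1$. Let $\theta$ be the interpolation of $-(1+\log C_1)\,d$. Since $d$ varies by at most $1$ over the corners of a cube, the first and second derivatives of $\theta$ are $O(1)$. Moreover $\int_Ye^\theta=O(1)$, and $\theta=O(1)$ on the cubes that touch $q$.

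Choose a universal $\Lambda\ge1$ with $\Lambda\ge4\sup|\dbar\theta|^2$. Then choose a universal $\lambda$ so large that $\varphi=\lambda\psi_0$ and $\varphi+\theta$ both satisfy the curvature condition with this $\Lambda$. Let $v$ be the least-norm solution of $\dbar v=\alpha$ in $L^2(e^{-\varphi})$. It does not depend on $q$. The function $ve^\theta$ is orthogonal to the holomorphic functions in $L^2(e^{-\varphi-\theta})$, so it is the least-norm solution of its own $\dbar$-equation in that space. Therefore
\begin{align*}
\int_Y|v|^2e^{\theta-\varphi}&\le\frac1\Lambda\int_Y|\alpha+v\,\dbar\theta|^2e^{\theta-\varphi}\\
&\le2\int_Y|\alpha|^2e^{\theta-\varphi}+\frac12\int_Y|v|^2e^{\theta-\varphi}.
\end{align*}
These integrals are finite, and $0\le\varphi\le\lambda$. Hence $\int_Y|v|^2e^\theta=O(\epsilon^2)$.

Each point of $q\cap\{\psi_0\le0.8\}$ is the center of a ball of universal radius contained in $Y$. We have shown that $v$ has $L^2$ norm $O(\epsilon)$ on this ball. The interior elliptic estimate for $\dbar$, whose constant is uniform by \eqref{eq:J}, gives $|v|+|dv|=O(\epsilon)$ at its center. Since $q$ was arbitrary, $\tilde w=w-v$ has the required properties.
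\end{proof}

\section{Decomposing domains and homotopy 4-balls}

\subsection{Two Stein domains}

To make the second piece connected we use the 1-handle case of Eliashberg's construction.

\begin{theorem}[Eliashberg \cite{El2}; see also \cite{FK} and {\cite[Chapter 8]{CE}}]\label{thm:handle}
Let $V$ be a finite disjoint union of Stein domains in a complex surface. Let $\gamma$ be an embedded arc that meets $V$ only in its endpoints, where $\dot\gamma$ is transverse and $J\dot\gamma$ is tangent to $\del V$. For every neighborhood $O$ of $\gamma$, there is a finite disjoint union of Stein domains that agrees with $V$ outside $O$ and is obtained from $V$ by attaching a 1-handle along $\gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:map} with $\epsilon=\epsilon_0$, take $n$ large, and let $K$ be given by Proposition \ref{prop:spine}. By Proposition \ref{prop:union} and Lemma \ref{lem:adapted}, the rounding of $U\cup V$ is ambient isotopic to $N_K$, and hence to $W$. By Proposition \ref{prop:stein}, $Z_1=U$ is a Stein domain and $V$ is a disjoint union of Stein domains, each a 1-handlebody.

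The set $\Int U$ is connected and meets every component of $V$. So if $V$ is disconnected, there is an arc in $\Int U$ that joins two different components and otherwise misses $V$. We may choose it to satisfy the hypotheses of Theorem \ref{thm:handle}, and we attach a 1-handle along it with $O\Subset\Int U$. This changes neither $U\cup V$ nor the position of $V$ near $\del U$. After finitely many steps we obtain a connected Stein domain $Z_2$, which is a 1-handlebody, with $Z_1\cup Z_2=U\cup V$.
\end{proof}

\subsection{Levi-flat splitting}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Construct $K$, $U$ and $V$ as above, now with $\epsilon\le\epsilon_0$ a sufficiently small universal constant. Let $\tilde z,\tilde w$ be given by Lemma \ref{lem:correct}, and define
\[ Z_1=U\cap\{Ah(\tilde z)\le\tfrac13\}\cap\{Ah(\tilde w)\le\tfrac13\},\qquad Z_2=\overline{V\setminus Z_1}.\]
We describe what happens in the $w$-direction; the $z$-direction is the same.

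On $\{0.3\le Ah(w)\le0.35\}$, the function $\xi_wh(w)$ has a universal positive lower bound. For small $\epsilon$, the set $\Sigma=\{Ah(\tilde w)=\frac13\}$ near $U$ lies in the interior of this region, and $\xi h(\tilde w)>0$ on it. So $\Sigma$ is a smooth hypersurface transverse to $\xi$. It is Levi-flat, because it is foliated by level curves of the holomorphic function $\tilde w$. It is also transverse to $\del V_1$, because $\xi_zh(\tilde w)=O(\epsilon)$ while $\xi_z\psi_1\ge2c$ by Lemma \ref{lem:position}(4). It misses $V_2$ by Lemma \ref{lem:position}(1).

By Lemma \ref{lem:position}(1) and (2), the points of $V_1$ with $Ah(w)\le0.3$ lie in $\Int Z_1$, and those with $Ah(w)\ge0.35$ lie outside $Z_1$. The points in between lie in $\Int U$, and they belong to $Z_1$ exactly when $Ah(\tilde w)\le\frac13$. Thus $\Sigma$ cuts $V_1$ into $V_1\cap Z_1$ and $V_1\cap Z_2$. This shows that the interiors of $Z_1$ and $Z_2$ are disjoint, and proves (1).

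The interiors of $Z_1$ and $Z_2$ are open subsets of the Stein manifolds $\Int U$ and $\Int V$. They are locally defined by requiring holomorphic functions to take values in open subsets of $\CC$, so they are locally Stein. By the theorem of Docquier and Grauert \cite{DG}, they are Stein.

The set $Z_1$ contains the same centers as $U$, and $\xi$ points out of all its faces. So it is adapted to $T$, and is connected. A point of $\del V_1$ outside $\Int Z_1$ has $Ah(w)>0.3$, and hence $\xi\psi_1>0$. Therefore $Z_1\cup Z_2=Z_1\cup V$ is adapted to $K$. Now (2) follows from Lemma \ref{lem:adapted} and Proposition \ref{prop:spine}.

Finally, deforming $\tilde w$ linearly to $w$ keeps $\Sigma$ transverse to $\del V_1$. So $V_1\cap Z_2$ is diffeomorphic to $V_1\cap\{Ah(w)\ge\frac13\}$. By Lemma \ref{lem:position}(4), each component of this set fibers over a disk, by the function $w$ or by a square root of $w$ if it meets $R$. The fiber is a compact surface that $z$ immerses in $\CC$, so each of its components has boundary. The product of such a surface with a disk is a 1-handlebody, which proves (3).
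\end{proof}

\subsection{Homotopy 4-balls}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
Two Stein domains always suffice, by Theorem \ref{thm:main}. If one suffices, then $B$ is standard by Theorem \ref{thm:GE}. If $B$ is standard, the disk theorem gives an ambient isotopy from $B$ to a round ball in a holomorphic chart.
\end{proof}

The corollary applies to every homotopy 4-ball $B$. Adding an open collar to $B$ gives an open parallelizable manifold, which immerses in $\CC^2$ \cite{Hi} and so inherits a complex structure. Thus being a union of two Stein domains places no restriction on the smooth type of a homotopy 4-ball.

\begin{remark}
Lambert-Cole \cite{LC} conjectured that every homotopy 4-ball in a Stein domain is standard. By Corollary \ref{cor:balls}, this says that one piece suffices for all such balls. We do not settle this conjecture, but we note that it would also settle the Gluck twist problem.

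Let $G$ be the Gluck twist of $S^4$ along a 2-knot, and let $D$ be the disk bundle over $S^2$ with Euler number $-3$, which admits the structure of a Stein domain. Place the knot in a small ball in $D$ away from the zero section. Its complement contains a simply connected codimension-0 submanifold with odd intersection form, so the twist does not change the diffeomorphism type of $D$ \cite[Corollary 1.3]{AY}. Hence $D\#G\cong D$, and the complement of an open ball in $G$ embeds in $D$. The conjecture would therefore imply that $G\cong S^4$.
\end{remark}

\end{document}
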